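\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\PP{{\mathbb P}}
\newcommand\cM{{\cal M}}
\newcommand\cO{{\cal O}}
\newcommand\ct{\mathrm{ct}}
\newcommand\AJ{\mathrm{AJ}}
\newcommand\CH{\mathrm{CH}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\ord{\mathrm{ord}}
\newcommand\ra{\rightarrow}
\newcommand\ssm{\smallsetminus}
\newcommand\sg{\sigma}
\newcommand\ld{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The order of the Ceresa cycle\\ of a curve with automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
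\maketitle

\begin{abstract}
Let $C$ be a smooth complex curve of genus $g\geq 3$, embedded in its Jacobian. Its Ceresa cycle $C-C^-$ is
known to have finite order for certain non-hyperelliptic curves with automorphisms. We study this order, and in
particular whether it can be $1$.

For the Picard curves $y^3=f(x)$, with $\deg f=4$, the order in the integral Chow group is determined in all cases.
It is three times the order of the point defined by the two invariants of $f$ on the elliptic curve
$v^2=4u^3-27\,\mathrm{disc}(f)$. Thus the finite orders which occur are $6,9,12,\ldots$, and those which occur
over $\Q$ are $6$, $9$ and $18$. In arbitrary genus, two divisibility theorems for the order are proved. They imply
that the Abel--Jacobi class of the Ceresa cycle is non-zero for every Hurwitz curve, for Bring's curve, and for every
curve having an automorphism of odd prime order with at least five fixed points.
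\end{abstract}

\section{Introduction}\label{intro}
Let $C$ be a smooth projective complex curve of genus $g\geq 3$ and let $J$ be its Jacobian. A point $x\in C$
determines an embedding of $C$ in $J$, with image $C_x$, and a homologically trivial cycle
$$\kappa(C,x):=[C_x]-(-1)_\ast[C_x]\in\CH_1(J),$$
the {\it Ceresa cycle}. Its image $\nu(C)$ in the primitive intermediate Jacobian does not depend on $x$ and is
called the {\it Ceresa class}. It vanishes when $C$ is hyperelliptic, while, by Ceresa's theorem \cite{Ce}, it has
infinite order when $C$ is very general. A question of Clemens (see \cite{H1} and \cite{BLLS}) asks whether the
vanishing of the Ceresa cycle, or of its class, characterizes hyperelliptic curves.

With rational coefficients, the answer is negative. Bisogno, Li, Litt and Srinivasan \cite{BLLS} showed that the
$\ell$-adic Ceresa classes of the Fricke--Macbeath curve and of its quotient of genus $3$ are torsion. Beauville
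\cite{Be} and Beauville--Schoen \cite{B-S} treated the quartic $y^3=x^4+x$. Qiu and Zhang \cite{Q-Z} obtained
torsion in the Chow group for several curves, among them those of Fricke--Macbeath and of Bring. A large
supply of examples was then found by Laga and Shnidman (see \cite{L-S1} and \cite{L-S2}) among the {\it Picard curves}
$$C_f:\ y^3=f(x)=x^4+ax^2+bx+c.$$
They attach to $f$ the point $P_f:=(a^2+12c,\ 72ac-2a^3-27b^2)$ of the elliptic curve
$E_f: v^2=4u^3-27\,\mathrm{disc}(f)$, and prove that $\kappa(C_f,\infty)$ is torsion if and only if $P_f$ is.

These results leave open the problem of finding the order of the cycle, and hence that of deciding whether any of
the examples answers Clemens' question with integer coefficients. In \cite{L-S2}, the Abel--Jacobi image of
$\kappa(C_f,\infty)$ is determined only up to a multiple. Lower bounds for orders have been derived from the dual graphs
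of degenerate curves, by Corey, Ellenberg and Li \cite{CEL} and by Shnidman and Sweeting \cite{S-S}. The latter show,
for example, that the modified diagonal cycle has order divisible by $6$ in a certain pencil of Picard curves.
I know of no published determination of the order of a torsion Ceresa cycle of a smooth non-hyperelliptic curve.

The main result of this paper, Theorem~\ref{order}, solves the problem for all Picard curves:
$$\ord\,\kappa(C_f,\infty)=\ord\,\nu(C_f)=3\cdot\ord\,P_f.$$
For instance, the order is $9$ for the curve of Beauville and Schoen and $6$ for $y^3=x^4+1$. The formula follows
from a description of the Abel--Jacobi image which holds whether or not it is torsion. The image lies in the subgroup
fixed by the automorphism of order $3$, but outside its identity component. This component is isomorphic to $E_f$,
and three times the image is the point $P_f$ (Theorem~\ref{identification}).

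The main tool is the moduli stack of stable curves of compact type. The Ceresa class extends over this stack, so its
discrete invariants can be computed on a chain of curves, and its degree on a complete one-parameter family. The
first computation works in any genus. It shows that, if $C$ has an automorphism of odd prime order $p$ with at least
five fixed points, then the order of $\nu(C)$ is infinite or divisible by $p$ (Theorem~\ref{cyclic}). A second
divisibility result, Theorem~\ref{group}, concerns arbitrary groups of automorphisms. It applies to the curves of
Fricke--Macbeath and Bring, and it yields $\nu(C)\neq 0$ for all Hurwitz curves.

I do not settle Clemens' question for arbitrary curves. What follows from the present paper is that none of the
curves named above has vanishing Ceresa class.

\section{The Ceresa class of a curve of compact type}\label{compact}
In this section, we fix the notation and collect the properties of the Ceresa class which are needed later. They
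are essentially known (see \cite{H2}), but the constants matter here, so proofs are included. The order of an element
of an abelian group is allowed to be $\infty$.

For a lattice $L$, let $L_\T:=L\otimes\R/\Z$. Let $H:=H_1(C,\Z)$, with intersection form $x\cdot y$, and let
$\omega\in\wedge^2H=H_2(J,\Z)$ be the class of $C$. Then $J=H_\T$, and the intermediate Jacobian of $1$-cycles on $J$
is the real torus $(\wedge^3H)_\T$ with Griffiths' complex structure. If $W$ is a $1$-cycle on $J$ and $W+t$ is its
translate by $t\in J$, the chain swept out by $W$ along a path from $0$ to $t$ gives:
\begin{equation}\label{translation}
\AJ((W+t)-W)=t\wedge[W].
\end{equation}
Let $\mu(C,x):=\AJ(\kappa(C,x))$. By (\ref{translation}), we have $\mu(C,y)=\mu(C,x)+2(x-y)\wedge\omega$. The map
$h\mapsto h\wedge\omega$ embeds $H$ as a primitive sublattice of $\wedge^3H$. Let $V$ be the quotient, so that there is an
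exact sequence
$$0\ra J\ra(\wedge^3H)_\T\ra V_\T\ra 0.$$
The Ceresa class $\nu(C)$ is the image of $\mu(C,x)$ in $V_\T$.

Let now $(C,x)$ be a stable pointed curve of compact type. Its Jacobian $J$ is the product of the Jacobians of its
components. There is a unique morphism $\alpha:C\ra J$ such that $\alpha(x)=0$ and such that $\alpha(y)-\alpha(y')$ is the
class of $y-y'$ whenever $y$ and $y'$ lie on the same component. We define $\mu(C,x)$ and $\nu(C)$ as before, by means
of the cycle $\alpha_\ast[C]$.

\begin{proposition}\label{extension}In a family of stable pointed curves of compact type, $\mu$ is a holomorphic
section of the bundle of intermediate Jacobians. The class $\nu$ defines a continuous section of the bundle $V_\T$ over the
moduli stack $\cM_g^\ct$ of unpointed curves of compact type.
\end{proposition}
\begin{proof}We may assume that the family is versal, so that its total space is smooth. A rational section of an
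abelian scheme over a smooth variety is regular. Hence the Abel--Jacobi map of the smooth fibres extends to the total
space. By continuity, it restricts to $\alpha$ on each fibre. Thus $\mu$ is the normal function of a family of cycles. The
class $\nu$ is independent of the marked point on the smooth fibres, hence, by continuity, on all of them.
\end{proof}

\begin{lemma}\label{chain}Let $C$ be obtained by attaching smooth curves $C_1$ and $C_3$ to a smooth curve $C_2$ at
points $x_1$ and $x_3$, and let $x\in C_2$. Write $H=H_1\oplus H_2\oplus H_3$ and
$\omega=\omega_1+\omega_2+\omega_3$ accordingly. Then
$$\mu(C,x)=\mu(C_1,x_1)+\mu(C_2,x)+\mu(C_3,x_3)+2(x_1-x)\wedge\omega_1+2(x_3-x)\wedge\omega_3,$$
where the first three terms belong to the tori $(\wedge^3H_i)_\T$, and $x_1-x,\ x_3-x\in(H_2)_\T$. If $C_3$ is absent,
the same formula holds without the terms of index $3$.
\end{lemma}
\begin{proof}For $i=1,3$, the curve $\alpha(C_i)$ is the translate by $x_i-x$ of the curve $(C_i)_{x_i}$. Apply
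(\ref{translation}) to it and to its image under $-1$.
\end{proof}

The lattice $\wedge^3H$ carries the alternating form
$$q(x_1\wedge x_2\wedge x_3,\ y_1\wedge y_2\wedge y_3):=\det(x_i\cdot y_j).$$
Let us identify $V\otimes\R$ with the orthogonal complement of $H\wedge\omega$ in $\wedge^3H\otimes\R$. Being invariant
under monodromy, $q$ defines a closed $2$-form on the total space of the flat bundle $V_\T$. Let
$\phi\in H^2(\cM_g^\ct,\R)$ be the pull-back of its class by $\nu$. This class was computed by Morita \cite{Mo} and by
Hain and Reed \cite{H-R}. We need the case of genus $3$, in the above normalization. As usual, $\ld$ denotes the Hodge
class and $\delta_1$ the class of the boundary of $\cM_3^\ct$.

\begin{proposition}\label{morita}In $H^2(\cM_3^\ct,\R)$, we have $\phi=7\ld-2\delta_1$.
\end{proposition}
\begin{proof}The space $H^2(\cM_3,\R)$ is spanned by $\ld$ (see \cite{Lo}) and the boundary of $\cM_3^\ct$ is
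irreducible. Therefore $\phi=r\ld+r'\delta_1$ for some real numbers $r$ and $r'$.

In Lemma~\ref{chain}, let the $C_i$ be elliptic curves, fix $x_1$ and let $x_3$ move on $C_2$. The stable family is
obtained by blowing up $C_2\times C_2$ at $(x_1,x_1)$ and attaching $C_1$ and $C_3$ along two sections of
self-intersection $-1$. One fibre has a third node. Hence $\ld$ has degree $0$ and $\delta_1$ has degree $-1-1+1=-1$.
For $t\in H_2$, we have $t\wedge\omega=t\wedge(\omega_1+\omega_3)$, so that $\nu$ is the class of
$2(x_3-x_1)\wedge\omega_3$. The orthogonal projection of $t\wedge\omega_3$ to $V\otimes\R$ is
$\frac12\,t\wedge(\omega_3-\omega_1)$, and the value of $q$ on two such vectors is $\frac12\,t\cdot t'$. Thus $\phi$ has
degree $4\cdot\frac12=2$ and $r'=-2$.

On the closure of the hyperelliptic locus in $\cM_3^\ct$, we have $\nu=0$ and, by Proposition~4.7 of \cite{C-H},
$28\ld=8\delta_1$. This closure contains a complete curve on which $\ld$ has positive degree. Indeed, there are complete
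non-isotrivial families of genus $2$ curves of compact type, because the boundary of the Satake compactification of
${\cal A}_2$ has codimension $2$. After a finite base change, we can attach a fixed elliptic curve at a Weierstrass point.
It follows that $r=7$.
\end{proof}

\section{Curves with automorphisms}\label{automorphisms}
The class $\nu(C)$ is fixed by every automorphism of $C$. Let $\sg$ be an automorphism of prime order $p$ of a lattice
$L$. The identity component of the fixed subgroup $(L_\T)^\sg$ is the torus $(L^\sg)_\T$, which is also the image of
$1+\sg+\cdots+\sg^{p-1}$. In particular, the group of components of $(L_\T)^\sg$ is killed by $p$.

\begin{lemma}\label{degeneration}Let $\sg$ be an automorphism of a smooth curve $C$, of odd prime order $p$ and with at
least five fixed points. Then $(C,\sg)$ can be deformed, through curves of compact type, to a chain $C_1\cup C_2\cup C_3$ as
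in Lemma~\ref{chain} with the following properties: $\sg$ preserves each component, $C_1$ and $C_3$ have genus
$(p-1)/2$, and $\sg$ acts non-trivially on $C_2$, where it fixes $x_1$, $x_3$ and at least one more point.
\end{lemma}
\begin{proof}Each branch point of $C\ra C/\sg$ has a non-zero local monodromy in $\Z/p$. Since $p$ is odd, among any
three non-zero elements of $\Z/p$ there are two with non-zero sum. We can therefore find two disjoint discs in $C/\sg$,
each containing exactly two branch points and having non-trivial monodromy along its boundary. The inverse image of each
disc is a surface of genus $(p-1)/2$ with connected boundary. Pinching the boundaries of the two discs gives the required
degeneration.
\end{proof}

\begin{theorem}\label{cyclic}Let $\sg$ be an automorphism of a smooth curve $C$, of odd prime order $p$ and with at least
five fixed points. Then $\nu(C)$ does not belong to the identity component of $(V_\T)^\sg$. In particular, if
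$n\nu(C)=0$, then $p$ divides $n$.
\end{theorem}
\begin{proof}Along the deformation of Lemma~\ref{degeneration}, the groups $(V_\T)^\sg$ form a locally trivial bundle
and $\nu$ is continuous. So we may replace $C$ by the chain $C_1\cup C_2\cup C_3$.

Let $\langle\ \rangle:\wedge^2H_i\ra\Z$ be the intersection form. Define $\gamma:\wedge^3H\ra H_2$ by
$$\gamma(h\wedge\beta_1):=\langle\beta_1\rangle h,\qquad\gamma(h\wedge\beta_3):=-\langle\beta_3\rangle h,\qquad
\mbox{for }h\in H_2,\ \beta_i\in\wedge^2H_i,$$
and by zero on the other summands of $\wedge^3(H_1\oplus H_2\oplus H_3)$. This map commutes with $\sg$. Since
$\langle\omega_1\rangle=\langle\omega_3\rangle=(p-1)/2$, it vanishes on $H\wedge\omega$, and so it induces a
homomorphism from $V_\T$ to the Jacobian $J_2$ of $C_2$. By Lemma~\ref{chain},
$$\gamma(\nu(C))=(p-1)(x_1-x_3).$$
It is then enough to show that $x_1-x_3$ is not in the identity component of $J_2^\sg$.

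This component consists of the classes $\pi^\ast D$, where $\pi:C_2\ra C_2/\sg$ is the quotient map and $\deg D=0$.
Suppose that $x_1-x_3-\pi^\ast D$ is the divisor of a function $h$. This divisor is invariant, so $\sg^\ast h=\zeta h$ for
a constant $\zeta$. At a fixed point $z$, the automorphism $\sg$ acts on the cotangent line by a primitive $p$-th root of
unity $\epsilon_z$, and $\zeta=\epsilon_z^{\ord_z h}$. At $x_1$, the order of $h$ is congruent to $1$ modulo $p$, so
$\zeta\neq 1$. At the third fixed point, it is divisible by $p$, so $\zeta=1$. This is a contradiction.
\end{proof}

Let us now consider an arbitrary group of automorphisms.

\begin{theorem}\label{group}Let $G$ be a group of automorphisms of a smooth curve $C$ of genus $g\geq 3$. Let $e$ be the
least common multiple of the orders of the stabilizers of the points of $C$, and let $m$ be the exponent of
$H^2(G,\C^\ast)$. If $n\nu(C)=0$ for some $n\geq 1$, then:
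\begin{enumerate}
\item $G$ fixes a divisor class of degree $2n$;
\item $|G|$ divides $2nme$, and it divides $(2ne)^2$.
\end{enumerate}
\end{theorem}
\begin{proof}By (\ref{translation}), the Abel--Jacobi image of a homologically trivial cycle is invariant under
translations. Hence it is defined for cycles on the torsor $\Pic^1(C)$, which contains $C$ canonically. For
$\eta\in\Pic^2(C)$, let $C^\eta$ be the image of $C$ under $L\mapsto\eta-L$ and let $\mu_\eta:=\AJ([C]-[C^\eta])$. Then
$\mu_{2x}=\mu(C,x)$ and $\mu_{\eta+t}=\mu_\eta-t\wedge\omega$ for $t\in J$. Therefore, the map
$$\Pic^{2n}(C)\ra(\wedge^3H)_\T,\qquad D\mapsto n\mu_\eta-(D-n\eta)\wedge\omega,$$
does not depend on $\eta$, and so it is $G$-equivariant. It is a bijection onto the fibre over $n\nu(C)\in V_\T$. If
$n\nu(C)=0$, the inverse image of $0$ is a $G$-invariant line bundle $L$ of degree $2n$.

The obstruction to linearizing $L$ lies in $H^2(G,\C^\ast)$, so $L^{\otimes m}$ admits a $G$-linearization. By Hilbert's
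Theorem~90, it then has a non-zero invariant rational section. The divisor of this section is a combination of orbits, and
the cardinality of each orbit is a multiple of $|G|/e$. Thus $|G|$ divides $2nme$. By a theorem of Schur \cite{Sc}, $m^2$
divides $|G|$. Hence $|G|^2$ divides $(2ne)^2|G|$.
\end{proof}

\begin{corollary}\label{examples}Let $n\nu(C)=0$.
\begin{enumerate}
\item If $C$ is the Fricke--Macbeath curve, then $6$ divides $n$.
\item If $C$ is the quotient of the Fricke--Macbeath curve by an involution, then $3$ divides $n$.
\item If $C$ is Bring's curve, then $3$ divides $n$.
\item If $C$ is a smooth intersection of three diagonal quadrics in $\PP^4$, then $2$ divides $n$.
\end{enumerate}
\end{corollary}
\begin{proof}In the first, third and fourth cases, we apply Theorem~\ref{group} to the groups $\mathrm{PSL}_2(8)$, $S_5$ and
$(\Z/2)^4$. The triple $(|G|,m,e)$ is respectively $(504,1,42)$, $(120,2,20)$ and $(16,2,2)$.

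For the second case, let $F$ be the Fricke--Macbeath curve and let $N\cong(\Z/2)^3$ be a Sylow subgroup of
$\mathrm{PSL}_2(8)$. The seven involutions $\tau\in N$ are conjugate in $\mathrm{PSL}_2(8)$, and each has four fixed points.
So $F/\tau\cong C$ for all of them, and $H_1(F,\Z[1/2])$ is the sum of seven eigenspaces $H_\chi$ of rank $2$, one for each
non-trivial character of $N$. The quotient map $\pi_\tau$ satisfies $\pi_{\tau\ast}\nu(F)=2\nu(F/\tau)$. The $N$-invariant
part of $V\otimes\Z[1/2]$, for the curve $F$, is the sum of the seven spaces $H_\chi\otimes H_{\chi'}\otimes H_{\chi\chi'}$.
The map $\pi_{\tau\ast}$ embeds as a direct summand the one whose characters are trivial on $\tau$, and it kills the other six.
Therefore, the common kernel of the maps $\pi_{\tau\ast}$ on $(V_\T)^N$ is a finite $2$-group. Hence $2^kn\,\nu(F)=0$ for
some $k$, and the first case applies.
\end{proof}

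\begin{corollary}\label{hurwitz}Let $C$ be a Hurwitz curve of genus $g$. Then $\nu(C)\neq 0$. If $\nu(C)$ has finite order
$n$, then $g-1$ divides $84n^2$.
\end{corollary}
\begin{proof}Here $|G|=84(g-1)$ and $e=42$, which gives the second assertion. The Hurwitz genera smaller than $118$ are
$3$, $7$, $14$ and $17$ (see \cite{Co}). So $n=1$ is possible only for the Fricke--Macbeath curve and the Klein quartic. The
former is excluded by Corollary~\ref{examples}. For the latter, $\nu(C)\neq 0$ was proved by Tadokoro \cite{Ta}.
\end{proof}

\section{Picard curves}\label{picard}
Let $f=x^4+ax^2+bx+c$ and let $\Delta$ be its discriminant. The invariants
$$I_2:=a^2+12c\qquad\mbox{and}\qquad I_3:=72ac-2a^3-27b^2$$
satisfy $I_3^2=4I_2^3-27\Delta$, and they vanish together exactly when $f$ has a root of multiplicity at least $3$. For
$\Delta\neq 0$, the curve $C_f$ is a smooth plane quartic with a single point $\infty$ at infinity, and $P_f=(I_2,I_3)$. Let
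$\rho$ be a primitive cube root of unity and let $\sg(x,y):=(x,\rho y)$. This automorphism has five fixed points, one of
which is $\infty$. Let
$$\Lambda:=(\wedge^3H)^\sg\qquad\mbox{and}\qquad A:=\Lambda_\T.$$
Since $\mu(C_f,\infty)$ is fixed by $\sg$, the point $3\mu(C_f,\infty)$ belongs to $A$. Our aim is to identify it.

The forms $dx/y^2$, $x\,dx/y^2$ and $dx/y$ are a basis of $H^0(C_f,K)$, on which $\sg$ has eigenvalues $\rho$, $\rho$ and
$\rho^2$. The space $\Lambda\otimes\C$ is the sum of the top exterior powers of the two eigenspaces of $\sg$ in
$H\otimes\C$. These two lines have Hodge types $(-2,-1)$ and $(-1,-2)$. Thus, as observed in \cite{L-S2}, $A$ is an elliptic
curve in the intermediate Jacobian. In a family of Picard curves, the two lines are flat, so the curves $A$ form a flat
holomorphic bundle.

\begin{lemma}\label{lattice}The lattice $\Lambda$ is orthogonal to $H\wedge\omega$ and the map $A\ra V_\T$ is injective. The
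form $q$ takes the value $\pm3$ on a basis of $\Lambda$. The elliptic curve $A$ has $j$-invariant $0$.
\end{lemma}
\begin{proof}By Lemma~\ref{degeneration}, there is a $\sg$-invariant orthogonal decomposition $H=H_1\oplus H_2\oplus H_3$
with summands of rank $2$. Each of them is a free $\Z[\rho]$-module of rank $1$. The lattice $\wedge^3H$ is the orthogonal sum
of $H_1\otimes H_2\otimes H_3$ and of $\bigoplus_{i\neq j}\wedge^2H_i\otimes H_j$. The second summand contains
$H\wedge\omega$ and has no non-zero invariants. So $\Lambda$ is a primitive sublattice of the first summand, which proves the
first assertion.

Let $e_i$ generate $H_i$ over $\Z[\rho]$, let $\epsilon_i:=e_i\cdot\sg e_i=\pm1$, and let
$n_k:=\sg^ke_1\otimes\sg^ke_2$ for $k\in\Z/3$. If we identify $H_1$ with $H_2$ by means of the generators, the $n_k$ are a
basis of the lattice of symmetric tensors. The quotient of $H_1\otimes H_2$ by this lattice is $\Z$ with the trivial action,
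and $H_3^\sg=0$. Therefore $\Lambda$ consists of the elements
$$l(h):=\sum_{k\in\Z/3}n_k\otimes\sg^kh,\qquad h\in H_3.$$
The product $(\sg^je_1\cdot\sg^ke_1)(\sg^je_2\cdot\sg^ke_2)$ is $0$ for $j=k$ and $\epsilon_1\epsilon_2$ for $j\neq k$. Since
$1+\sg+\sg^2=0$ on $H_3$, we get
$$q(l(h),l(h'))=\epsilon_1\epsilon_2\sum_{j\neq k}\sg^jh\cdot\sg^kh'=-3\epsilon_1\epsilon_2\;h\cdot h'.$$
Finally, the automorphism $1\oplus1\oplus\sg$ of $H$ commutes with $\sg$. Hence it preserves the Hodge decomposition of
$\Lambda$, on which it has order $3$.
\end{proof}

Let us now construct a family of curves of compact type which contains all Picard curves. Let $\overline X\subset\C^4$ be the
hypersurface $w^6=\Delta(a,b,c)$ and let $X$ be its smooth locus. The discriminant hypersurface in $\C^3$ is irreducible, and
its smooth points are the quartics with one double root and two simple roots. So $\overline X$ is normal, and the divisor
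$D:=\{w=0\}$ of $X$ is smooth and irreducible. The group $\C^\ast$ acts on $\overline X$, and on the family of curves
$y^3=f(x)$, with weights
$$\mathrm{wt}(x,y;\,a,b,c,w)=(3,4;\,6,9,12,6).$$
Let $E$ be the elliptic curve $v^2=4u^3-27$, with origin $O$, and let
$$P:=(I_2/w^2,\ I_3/w^3):X\ra E.$$
For $w\neq0$, the pair $(E,P)$ is isomorphic to $(E_f,P_f)$. Along $D$, the functions $I_2$ and $I_3$ do not vanish, and the
local parameter $u/v$ at $O$ pulls back to $wI_2/I_3$. Thus $P$ is a $\C^\ast$-invariant morphism and $P^\ast(O)=D$.

\begin{lemma}\label{stable}The family $(C_f,\infty,\sg)$ over $X\ssm D$ extends to a family of stable pointed curves of
compact type over $X$. The fibres over $D$ consist of an elliptic curve and a curve of genus $2$. The boundary divisor of
$\cM_3^\ct$ pulls back to $D$, and the section $\frac{dx}{y^2}\wedge\frac{x\,dx}{y^2}\wedge\frac{dx}{y}$ of the determinant
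of the Hodge bundle has a simple pole along $D$.
\end{lemma}
\begin{proof}Stable extensions are unique, so the question is local. Near a point of $D$, we can write
$f=((x-x_0)^2-w_1^6)\,h(x)$, where $w_1/w$ is a unit and $h(x_0)\neq0$. In the coordinates $x_1:=x-x_0$ and
$y_1:=y/h^{1/3}$, the family is $y_1^3=x_1^2-w_1^6$. Let us blow up the locus $x_1=y_1=w_1=0$ with weights $(3,2,1)$. The total
space becomes smooth and the fibres over $D$ are reduced. Each is the union of the normalization of the cuspidal curve and of
the elliptic curve $y_1^3=x_1^2-w_1^6$ in $\PP(3,2,1)$, which meet transversally in one point. This gives all the assertions
but the last.

The forms $w\,dx/y^2$, $x_1dx/y^2$ and $dx/y$ have weights $0$, $2$ and $1$ for the blow-up. Hence they are regular sections of
the dualizing sheaf. The first one is non-zero on the elliptic component and vanishes on the other. The other two vanish on the
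elliptic component and give a basis of the holomorphic forms on the component of genus $2$. So these three forms are a local
frame of the Hodge bundle.
\end{proof}

\begin{lemma}\label{complete}There is a smooth connected projective curve $B$, covered by open sets which map to $X$ in such a
way that the maps differ on overlaps by the action of $\C^\ast$, for which
$$\deg(P|_B)=36\qquad\mbox{and}\qquad\deg(\phi|_B)=12.$$
\end{lemma}
\begin{proof}Let $(a,b,c)$ be a general section of $\cO(6)\oplus\cO(9)\oplus\cO(12)$ on $\PP^1$. This bundle is globally
generated, so the section $\Delta(a,b,c)$ of $\cO(36)$ has $36$ simple zeros. Let $B$ be the curve $w^6=\Delta$ in the total
space of $\cO(6)$. Local trivializations of $\cO(1)$ give the required maps to $X$. They meet $D$ transversally, in $36$ points
altogether. The map $P$ and the family of Lemma~\ref{stable} are then defined on $B$, and $\deg P=\deg\delta_1=36$.

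The coordinates $x$ and $y$ take values in $\cO(3)$ and $\cO(4)$. So $dx/y^2$, $x\,dx/y^2$ and $dx/y$ define a rational map from
the pull-back of $\cO(5)\oplus\cO(2)\oplus\cO(1)$ to the Hodge bundle. It is an isomorphism outside the $36$ points, where its
determinant has simple poles. Hence $\deg\ld=6\cdot8-36=12$. By Proposition~\ref{morita}, $\deg\phi=84-72=12$.
\end{proof}

\begin{lemma}\label{H1}The map $P^\ast:H^1(E,\C)\ra H^1(X,\C)$ is an isomorphism, and the map
$P_\ast:H_1(X,\Z)\ra H_1(E,\Z)$ is surjective.
\end{lemma}
\begin{proof}The fundamental group of $\{\Delta\neq0\}\subset\C^3$ is the braid group $\mathrm{Br}_4$, with standard generators
$s_1,s_2,s_3$. Therefore $H^1(X\ssm D,\C)$ is the sum, over the sixth roots of unity $t$, of the spaces
$H^1(\mathrm{Br}_4,\C_t)$, where each $s_i$ acts on $\C_t$ by $t$. The subspace $H^1(X,\C)$ is stable under the covering group,
so it is the sum of its intersections with these summands.

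The summand with $t=1$ is spanned by $dw/w$, whose class does not extend to $X$. Let $t\neq1$ and let $c_i$ be the value of a
cocycle on $s_i$. The relations of $\mathrm{Br}_4$ amount to
$$c_1=c_3\qquad\mbox{and}\qquad(1-t+t^2)(c_1-c_2)=0,$$
and the coboundaries are given by $c_1=c_2=c_3$. So the summand has dimension $1$ if $t$ has order $6$, and it is zero otherwise.
Thus $\dim H^1(X,\C)\leq2$. On the other hand, $P$ is surjective, because it is non-constant on $B$, and so $P^\ast$ is
injective.

In particular, the image of $P_\ast$ has finite index. It defines an isogeny $E'\ra E$ through which $P$ factors. The lift
$X\ra E'$ is $\C^\ast$-invariant and non-constant on $B$, hence surjective. Since $P^{-1}(O)=D$ is connected, the isogeny is an
isomorphism.
\end{proof}

We are now ready to identify the Abel--Jacobi image.

\begin{theorem}\label{identification}For every Picard curve $C_f$, there is an isomorphism of elliptic curves $E_f\ra A$ which
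sends $P_f$ to $3\mu(C_f,\infty)$.
\end{theorem}
\begin{proof}By Lemma~\ref{lattice}, the monodromy of the flat bundle $A$ over $\{\Delta\neq0\}$ is a homomorphism from
$\mathrm{Br}_4$ to a cyclic group of order $6$. The abelianization of $\mathrm{Br}_4$ is generated by a loop around the
discriminant, so the bundle becomes trivial on $X\ssm D$, and hence on $X$. By Proposition~\ref{extension}, we obtain a
holomorphic map to a fixed elliptic curve:
$$s:=3\mu=(1+\sg+\sg^2)\mu:X\ra A.$$
It is $\C^\ast$-invariant, because $\C^\ast$ is connected and acts on the family of pointed curves.

The map $s$ vanishes on $D$. Indeed, let $C_1\cup C_2$ be a fibre over $D$, with $C_1$ elliptic. By Lemma~\ref{chain}, $\mu$
lies in the torus of the lattice $\wedge^3H_2\oplus(H_2\wedge\omega_1)$. The eigenvalues of $\sg$ on $H_2$ are $\rho$ and
$\rho^2$, each with multiplicity $2$. So this lattice has no non-zero invariants, and it is killed by $1+\sg+\sg^2$.

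Let us show next that $s$ factors through $P$. Let $\theta_A$ and $\theta_E$ be non-zero holomorphic forms on $A$ and $E$. By
Lemma~\ref{H1}, there are constants $\xi,\xi'$ and a smooth function $h$ on $X$ such that
$$s^\ast\theta_A=\xi\,P^\ast\theta_E+\xi'\,P^\ast\overline{\theta}_E+dh.$$
The function $h$ is constant on the orbits of $\C^\ast$, since $s$ and $P$ are. So this identity holds on $B$ as well, where the
Hodge decomposition gives $\xi'=0$. Then $h$ is holomorphic, and it extends to the normal variety $\overline X$. The closure of
every orbit contains the origin, hence $h$ is constant and $s^\ast\theta_A=\xi\,P^\ast\theta_E$. Since $P_\ast$ is surjective,
multiplication by $\xi$ takes the periods of $\theta_E$ to periods of $\theta_A$. It thus defines a homomorphism $\psi:E\ra A$
such that $s-\psi\circ P$ is constant. Evaluating on $D$, we find $s=\psi\circ P$.

It remains to compute the degree of $\psi$. On $B$, the section $3\nu$ is the composition of $s$ with the inclusion of $A$ in
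$V_\T$. By Lemma~\ref{lattice}, the integral of $q$ over $A$ is $\pm3$. Therefore
$$9\deg(\phi|_B)=\pm3\deg(s|_B)=\pm3\deg\psi\cdot\deg(P|_B).$$
By Lemma~\ref{complete}, this reads $108=\pm108\deg\psi$. Hence $\psi$ is an isomorphism.
\end{proof}

To pass to the Chow group, two known results are needed. The first is the theorem of Laga and Shnidman quoted in the
introduction: if $P_f$ is torsion, then so is $\kappa(C_f,\infty)$ (Theorem~4.2 of \cite{L-S2}). The second is a consequence of
the theorem of Merkurjev and Suslin: on a smooth complex projective variety, the Abel--Jacobi map is injective on homologically
trivial torsion classes in $\CH^2$ (see \S18 of \cite{M-S}, and also \cite{CSS} and \cite{Sr}).

\begin{theorem}\label{order}For every Picard curve $C_f$, the cycle $\kappa(C_f,\infty)\in\CH_1(J)$, its Abel--Jacobi image
$\mu(C_f,\infty)$ and the Ceresa class $\nu(C_f)$ all have order $3\cdot\ord\,P_f$.
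\end{theorem}
\begin{proof}By Theorem~\ref{cyclic}, an integer which kills $\mu$ or $\nu$ is divisible by $3$. By
Theorem~\ref{identification}, the order of $3\mu$ is that of $P_f$. The same is true of $3\nu$, because $A$ embeds in $V_\T$.
This proves the assertion for $\mu$ and $\nu$.

If $P_f$ has infinite order, then so does $\mu$, and hence so does $\kappa$. If $P_f$ is torsion, then $\kappa$ is a torsion
cycle of codimension $2$ on the threefold $J$, and so it has the same order as $\mu$.
\end{proof}

\begin{corollary}\label{values}\begin{enumerate}
\item The finite values taken by the order of $\kappa(C_f,\infty)$ are the multiples of $3$ greater than $3$.
\item For $f\in\Q[x]$, the finite values are $6$, $9$ and $18$. They are attained, respectively, by
$$y^3=x^4+1,\qquad y^3=x^4+x,\qquad y^3=x^4+36x+54.$$
\end{enumerate}
\end{corollary}
\begin{proof}The point $P_f$ is never the origin. Conversely, already for $a=0$, the pair $(I_2,I_3)=(12c,-27b^2)$ takes all
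values. This proves the first item.

The rational torsion points of a curve $y^2=x^3+k$ over $\Q$ have order dividing $6$ (see \cite{Fu}). For the first two
curves in the list, we have $I_3=0$ and $I_2=0$ respectively, so $P_f$ has order $2$ and $3$. For the third one,
$P_f=(2\cdot18^2,-6\cdot18^3)$ corresponds to the point $(2,-3)$ of $y^2=x^3+1$, which has order $6$.
\end{proof}

\begin{remark}The pencil $y^3=x^4-12x^2+tx-12$ of \cite{L-S2} has $I_2=0$. So the Ceresa cycle of each of its smooth members has
order exactly $9$. Since $\nu(C_f)$ does not depend on the base point, Theorem~\ref{order} also shows that no choice of base
point, or of base divisor of degree $1$, gives a Ceresa cycle of smaller order than $\infty\in C_f$ does.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Be} A. Beauville. {\sl A non-hyperelliptic curve with torsion Ceresa class.} C. R. Math. {\bf 359} (2021), 871--872.

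\bibitem{B-S} A. Beauville, C. Schoen. {\sl A non-hyperelliptic curve with torsion Ceresa cycle modulo algebraic equivalence.}
arXiv:2106.08390.

\bibitem{BLLS} D. Bisogno, W. Li, D. Litt, P. Srinivasan. {\sl Group-theoretic Johnson classes and non-hyperelliptic curves with
torsion Ceresa class.} arXiv:2004.06146.

\bibitem{Ce} G. Ceresa. {\sl $C$ is not algebraically equivalent to $C^-$ in its Jacobian.} Ann. of Math. {\bf 117} (1983),
285--291.

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, C. Soul\'e. {\sl Torsion dans le groupe de Chow de codimension deux.}
Duke Math. J. {\bf 50} (1983), 763--801.

\bibitem{Co} M. Conder. {\sl Hurwitz groups: a brief survey.} Bull. Amer. Math. Soc. {\bf 23} (1990), 359--370.

\bibitem{CEL} D. Corey, J. Ellenberg, W. Li. {\sl The Ceresa class: tropical, topological, and algebraic.} arXiv:2009.10824.

\bibitem{C-H} M. Cornalba, J. Harris. {\sl Divisor classes associated to families of stable varieties, with applications to the
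moduli space of curves.} Ann. Sci. \'Ecole Norm. Sup. {\bf 21} (1988), 455--475.

\bibitem{Fu} R. Fueter. {\sl \"Uber kubische diophantische Gleichungen.} Comment. Math. Helv. {\bf 2} (1930), 69--89.

\bibitem{H1} R. Hain. {\sl The geometry of the mixed Hodge structure on the fundamental group.} In: Algebraic Geometry, Bowdoin
1985, Proc. Sympos. Pure Math. {\bf 46}, Part 2 (1987), 247--282.

\bibitem{H2} R. Hain. {\sl Normal functions and the geometry of moduli spaces of curves.} In: Handbook of Moduli, Vol. I,
International Press (2013), 527--578.

\bibitem{H-R} R. Hain, D. Reed. {\sl On the Arakelov geometry of moduli spaces of curves.} J. Differential Geom. {\bf 67} (2004),
195--228.

\bibitem{L-S1} J. Laga, A. Shnidman. {\sl Ceresa cycles of bielliptic Picard curves.} arXiv:2312.12965.

\bibitem{L-S2} J. Laga, A. Shnidman. {\sl Vanishing criteria for Ceresa cycles.} arXiv:2406.03891.

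\bibitem{Lo} E. Looijenga. {\sl Cohomology of $\cM_3$ and $\cM_3^1$.} Contemp. Math. {\bf 150} (1993), 205--228.

\bibitem{M-S} A. Merkurjev, A. Suslin. {\sl $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism.}
Math. USSR Izv. {\bf 21} (1983), 307--340.

\bibitem{Mo} S. Morita. {\sl A linear representation of the mapping class group of orientable surfaces and characteristic classes
of surface bundles.} In: Topology and Teichm\"uller Spaces, World Scientific (1996), 159--186.

\bibitem{Q-Z} C. Qiu, W. Zhang. {\sl Vanishing results in Chow groups for the modified diagonal cycles.} Tunisian J. Math.
{\bf 6} (2024), 225--247.

\bibitem{Sr} S. Schreieder. {\sl Infinite torsion in Griffiths groups.} arXiv:2011.15047.

\bibitem{Sc} I. Schur. {\sl \"Uber die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen.} J. Reine Angew.
Math. {\bf 127} (1904), 20--50.

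\bibitem{S-S} A. Shnidman, N. Sweeting. {\sl Nonvanishing of modified diagonal classes via semistable reduction.}
arXiv:2612.00336.

\bibitem{Ta} Y. Tadokoro. {\sl A nontrivial algebraic cycle in the Jacobian variety of the Klein quartic.} Math. Z. {\bf 260}
(2008), 265--275.
\end{thebibliography}

\end{document}
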